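\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\Ga}{\mathbb{G}_a}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}

\title{Bow varieties as symplectic reductions of quiver varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Ji proved that a bow variety of finite type $A$ with a torus fixed point is a symplectic reduction of the cotangent bundle of a flag variety by a unipotent group. We treat all Cherkis bow varieties of finite and affine type $A$, with arbitrary dimension vectors and parameters. Each is a symplectic reduction of a Nakajima quiver variety by a vector group, and the reduction has a slice. In fact, the product of the bow variety with the cotangent bundle of a torus is open in the quiver variety. In finite type we recover flag varieties without assuming a fixed point. In affine type we prove that flag varieties do not suffice. We give applications to singularities and to Kirwan surjectivity.
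\end{abstract}

\section{Introduction}

Cherkis \cite{Ch} constructed bow varieties to describe instantons on Taub--NUT spaces, and Nakajima and Takayama \cite{NT} gave an algebraic description of them. A bow variety is attached to a circular diagram with $m$ two-way parts and $n$ triangle parts. It is of finite type when one segment of the circle has dimension zero. These varieties include the quiver varieties and the Coulomb branches of affine type $A$. In general they are neither cones nor resolutions of cones, and they can have odd cohomology; see \cite{FK,GR,Ji}.

Ji \cite[Theorem~1.1]{Ji} proved that a bow variety of finite type, with the standard parameters and with a torus fixed point, is a symplectic reduction of some $T^*(GL_N/P)$ by a unipotent group, and that the reduction has a slice. Our main result needs none of these three hypotheses.

\begin{theorem}\label{main} (Proved in \S\ref{sec:quiver}.)
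Let $X$ be a nonempty bow variety of finite or affine type $A$, with any dimension vector and any parameters. There are a Nakajima quiver variety $Y$ and a Hamiltonian action of a vector group $\Ga^r$ on $Y$, with moment map $F=(F_1,\dots,F_r)$, such that
\begin{equation}\label{eq:open}
\{y\in Y: F_1(y)\cdots F_r(y)\neq0\}\ \cong\ X\times T^*(\CC^\times)^r
\end{equation}
as Poisson varieties, and $F$ corresponds to the projection to $(\CC^\times)^r$. In particular, $X$ is the symplectic reduction of $Y$ by $\Ga^r$ at $(1,\dots,1)$, and a slice embeds $X$ in $Y$ as a closed symplectic subvariety. Moreover:
\begin{enumerate}
\item[(i)] If $m\geq1$, one can take for $Y$ a variety of the cyclic quiver with $m$ vertices, with the same parameters as $X$, and with a framing of total dimension $n$ on at most two adjacent vertices.
\item[(ii)] If $X$ is of finite type, one can instead take a linear quiver framed only at its last vertex. For the standard parameters, $Y$ is then the cotangent bundle of a partial flag variety.
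\end{enumerate}
\end{theorem}

Outside finite type one has to pass from flag varieties to quiver varieties. Recall that Coulomb branches come from the balanced diagrams.

\begin{theorem}\label{no} (Proved in \S\ref{sec:no}.)
Let $X$ be the bow variety, with standard parameters, of a balanced diagram with $m,n\geq1$. Suppose that all dimensions are at least $2$, and at least $3$ if $n=1$. Then $X$ is not isomorphic, even as a variety, to a slice of a reduction of any $T^*(GL_N/P)$ by a unipotent group.
\end{theorem}

The unipotent group of \cite{Ji} does not commute with the gauge group once the diagram closes up, so we use a different construction. Its model is the theorem of Kamnitzer, Pham and Weekes \cite{KPW} that neighbouring generalized affine Grassmannian slices of finite type differ by a $\Ga$-reduction; see also Butson and Nair \cite{BN}. In \S\ref{sec:red} we prove an analogue for circular diagrams. We do so before dividing by the gauge group, which handles all parameters at once. We then show that a sequence of these reductions is a single reduction by a vector group. Run backwards around the circle, the steps lead from any diagram to that of a quiver variety.

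Unlike the group in \cite{Ji}, ours does not in general act linearly, and we do not claim that the whole torus of $X$ extends to $Y$. Bows on other graphs \cite{Ga} are not considered.

In \S\ref{sec:app} we draw two consequences of \eqref{eq:open}. One of them determines how much of Kirwan surjectivity survives the counterexample in \cite{Ji}.

\section{Definition of Bow Varieties}\label{sec:def}

We work over $\CC$ and follow \cite{NT}, up to sign conventions. We write $\xi_f=\{f,\cdot\}$. Moment maps are normalized by $\{\tr(\eta\mu),\varphi\}=\eta\varphi$, for $\eta$ in the Lie algebra and $\varphi$ an equivariant map to a representation.

A \defn{bow diagram} is an oriented circle, cut into segments by $m$ points marked $\circ$ and $n$ points marked $\times$. Each segment $\sigma$ carries a vector space $V_\sigma$ of dimension $v_\sigma$. Let $V^-$ and $V^+$ be the spaces before and after a marked point. To the point we attach a symplectic variety with an action of $GL(V^-)\times GL(V^+)$, whose moment map is written $(-B^-,B^+)$.

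A $\circ$-point gets a \defn{two-way part}. It consists of pairs $C:V^-\to V^+$, $D:V^+\to V^-$, with $\{D_{lk},C_{ij}\}=\delta_{ki}\delta_{lj}$, $B^-=DC$ and $B^+=CD$.

A $\times$-point gets a \defn{triangle part}. It consists of $A:V^-\to V^+$, $B^\pm\in End(V^\pm)$, $a\in V^+$ and $b\in (V^-)^*$ such that
\begin{equation}\label{eq:tri}
B^+A-AB^-+ab=0
\end{equation}
and the following hold.
\begin{itemize}
\item[(S1)] No nonzero $B^-$-stable subspace is killed by both $A$ and $b$.
\item[(S2)] No proper $B^+$-stable subspace contains both $\im A$ and $a$.
\end{itemize}
The triangle part is a smooth irreducible affine symplectic variety (\cite[\S2.4]{Ta}, \cite[\S3.1]{NT}). By \cite[\S5]{NT}, its bracket is that of Finkelberg and Rybnikov \cite{FR}. That is, $\{a_i,b_j\}=A_{ij}$, all other brackets among the entries of $A,a,b$ vanish, and the brackets with $B^\pm$ are given by the moment map property. In particular,
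\begin{equation}\label{eq:br}
\begin{aligned}
\{B^+_{ks},A_{ij}\}&=\delta_{is}A_{kj},&\qquad \{B^+_{ks},a_i\}&=\delta_{is}a_k,\\
\{B^-_{sk},A_{ij}\}&=\delta_{sj}A_{ik},& \{B^-_{sk},b_j\}&=\delta_{sj}b_k.
\end{aligned}
\end{equation}

Let $\MM(v)$ be the product of all the parts, and let $G_v=\prod_\sigma GL(V_\sigma)$. If $\sigma$ runs from $p$ to $q$, the $\sigma$-component of the moment map is $\mu_\sigma=B_p^+-B_q^-$. For scalars $\nu=(\nu_\sigma)$ and a character $\theta=\prod\det^{\theta_\sigma}$, the \defn{bow variety} is the Poisson variety
\[X(v)=\mu^{-1}(\nu)\sslash_\theta G_v .\]
All quotients carry their reduced structure.

The $\circ$-points cut the circle into \defn{wavy lines}. Only the sums of $\nu$ and $\theta$ along each wavy line matter. Indeed, one may add the same scalar to $B^-$ and $B^+$ in a triangle, and a triangle has a nowhere vanishing function of weight $\det_{V^+}\det_{V^-}^{-1}$ \cite[\S2.4]{Ta}. We call these sums the parameters. They are \defn{standard} if $\nu=0$ and the sums of $\theta$ are all positive or all negative, as in \cite{Ji,RS}.

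The \defn{charge} of a $\times$-point is $\dim V^+-\dim V^-$. A diagram is \defn{cobalanced} if all charges vanish. It is \defn{balanced} if $\dim V^+=\dim V^-$ at every $\circ$-point. It is of \defn{finite type} if some $v_\sigma$ is zero. We use two known isomorphisms.

\begin{proposition}[{\cite[Theorem~2.15]{NT}; see also \cite[Corollary~5.9]{Ga}}]\label{cob}
If $m\geq1$ and the diagram is cobalanced, then setting every $A$ equal to the identity gives a Poisson isomorphism from $X(v)$ to a Nakajima variety of the cyclic quiver, with the same parameters. The vertices are the wavy lines, and the framing at a vertex is the number of $\times$-points on it.
\end{proposition}

\begin{proposition}[{Hanany--Witten transition, \cite[Proposition~7.1]{NT}; see also \cite[\S4]{Na26}}]\label{HW}
Let a $\times$-point and a $\circ$-point be adjacent, with surrounding dimensions $v_1,v_2,v_3$. Exchange them and replace $v_2$ by $v_2'=v_1+v_3+1-v_2$. If the bow variety is nonempty, then $v_2'\geq0$, and the new bow variety with the same parameters is Poisson isomorphic to it. The old and new middle spaces are the two ends of a natural short exact sequence with middle term $V_1\oplus V_3\oplus\CC$.
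\end{proposition}

Moving a $\times$-point forward through a $\circ$-point lowers its charge by one, and moving it backward raises its charge by one. The other charges do not change.

\section{Symplectic Reductions between Bow Varieties}\label{sec:red}

Let a unipotent group $U$ act on $Y$ with moment map $F$, and let $\chi\in\mathfrak u^*$ have stabilizer $U_\chi$. A \defn{slice} of the reduction at $\chi$ is a closed subvariety $S\subset F^{-1}(\chi)$ such that $U_\chi\times S\to F^{-1}(\chi)$ is an isomorphism.

We begin with a general way to produce slices. A \defn{Hamiltonian space} $(M,G,\mu)$ will mean a smooth irreducible affine symplectic variety $(M,\omega)$ with a Hamiltonian action of a reductive group. Its quotients are $X=\mu^{-1}(\nu)\sslash_\theta G$, for $\nu\in(\mathfrak g^*)^G$ and a character $\theta$. For a subgroup of $G$ we always use the restricted parameters.

\begin{definition}\label{elem}
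Let $(M,G,\mu)$ and $(M',G',\mu')$ be Hamiltonian spaces with $G'\subset G$. We call $M'$ an \defn{elementary reduction} of $M$ if the following data exist.
\begin{itemize}
\item[(E1)] A $G$-invariant function $H$, and an action of $\CC^\times$ commuting with $G$ whose moment map $w$ is $G$-invariant and satisfies $\{w,H\}=H$. We put $K=G\times\CC^\times$ and $M_H=\{H\neq0\}$.
\item[(E2)] A closed $G'$-stable subvariety $Z\subset\{H=1\}$ such that $K\times_{G'}Z\to M_H$ is an isomorphism.
\item[(E3)] A $G'$-stable complement $\mathfrak m$ to $\mathfrak g'$ in $\mathfrak g$, and a $G'$-equivariant map $\rho:Z\to M'$ with $\mu|_{\mathfrak g'}=\mu'\circ\rho$, such that
\[(\rho,\ \mu|_{\mathfrak m},\ w):Z\longrightarrow M'\times\mathfrak m^*\times\CC\]
is an isomorphism and $\omega|_Z=\rho^*\omega'$.
\end{itemize}
\end{definition}

This says that $M_H$ is obtained from $M'$ by symplectic induction (see \cite{GS}). We prove the properties that we need. For $f\in\CC[M']^{G'}$, let $\tilde f$ be the $K$-invariant function on $M_H$ which equals $f\circ\rho$ on $Z$.

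\begin{lemma}\label{one}
Let $M'$ be an elementary reduction of $M$.
\begin{enumerate}
\item[(a)] The map $f\mapsto\tilde f$ preserves brackets, and $\tilde f$ commutes with $H$ and $w$.
\item[(b)] The derivation $\xi_H$ is locally nilpotent on $\CC[M_H]$. So is $\xi_{\tilde f}$, whenever $\xi_f$ is locally nilpotent on $\CC[M']$.
\item[(c)] For all parameters, the open subset $\{H\neq0\}$ of $X$ is Poisson isomorphic to $X'\times T^*\CC^\times$. Here $H$ is the coordinate on $\CC^\times$, and $\tilde f$ corresponds to $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (E2), $Z$ has codimension $\dim\mathfrak m+1$. By (E3), the kernel of $\omega|_Z$ is $\ker d\rho$, which has that same dimension. Hence $TZ^\perp=\ker d\rho\subset TZ$.

Since $d\tilde f$ kills $\ker d\rho$, the field $\xi_{\tilde f}$ is tangent to $Z$. It projects to $\xi_f$ because $\omega|_Z=\rho^*\omega'$. It kills $\mu$ and $w$ because $\tilde f$ is $K$-invariant. So in the coordinates of (E3) it equals $(\xi_f,0,0)$ along $Z$.

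Since $H$ is constant on $Z$, the field $\xi_H$ lies in $\ker d\rho$ there. It kills $\mu$, and $\xi_Hw=-H$. So $H^{-1}\xi_H=(0,0,-\partial_w)$ along $Z$.

Both $\xi_{\tilde f}$ and $H^{-1}\xi_H$ are $K$-invariant. The same formulas therefore describe them on all of
\[\CC[M_H]=\big(\CC[K]\otimes\CC[M']\otimes\CC[\mathfrak m^*]\otimes\CC[w]\big)^{G'},\]
where $H$ is the coordinate on the factor $\CC^\times$ of $K$. This proves (a) and (b).

Since $\nu$ is $G$-invariant, (E2) and (E3) give
\begin{equation}\label{eq:level}
\mu^{-1}(\nu)\cap M_H\ \cong\ \big(G\times_{G'}\mu'^{-1}(\nu|_{\mathfrak g'})\big)\times\CC^\times\times\CC,
\end{equation}
with coordinates $H,w$ on the last two factors. The graded algebra of $\theta$-semi-invariants of this scheme is $R'[H^{\pm1},w]$, where $R'$ is the graded algebra defining $X'$. This gives the isomorphism in (c). The proof of (a) also applies to invariant functions on the open set where a semi-invariant of $M'$ is nonzero. These sets give an affine cover of $X'$. Together with $\{w,H\}=H$, this shows that the isomorphism is Poisson.
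\end{proof}

Next we merge several steps into one. We use the familiar device of multiplying a locally nilpotent derivation by one of its invariants (the ``replicas'' of \cite{AFKKZ}).

\begin{proposition}\label{chain}
Let $M_0,\dots,M_r$ be Hamiltonian spaces, each after the first an elementary reduction of the preceding one, with quotients $X_0,\dots,X_r$. There are commuting $G_0$-invariant regular functions $F_1,\dots,F_r$ on $M_0$ such that every $\xi_{F_j}$ is locally nilpotent and, for all parameters, there is a Poisson isomorphism
\[\{F_1\cdots F_r\neq0\}\subset X_0\quad\xrightarrow{\ \sim\ }\quad X_r\times T^*(\CC^\times)^r\]
under which the $F_j$ are the coordinates on $(\CC^\times)^r$. Consequently $F$ is the moment map of a $\Ga^r$-action on $X_0$, and $X_r$ is a slice of the reduction at $(1,\dots,1)$.
\end{proposition}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Let $f_2,\dots,f_r$ be the functions on $M_1$ given by the induction hypothesis, and let $H$ belong to the first step. Choose $k\geq1$ such that every $H^k\tilde f_j$ is regular on $M_0$, and put
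\[F_1=H,\qquad F_j=H^k\tilde f_j\quad(j\geq2).\]
These functions are invariant, and they commute by Lemma~\ref{one}(a). We have
\[\xi_{F_j}=H^k\,\xi_{\tilde f_j}+kH^{k-1}\tilde f_j\,\xi_H .\]
The derivations $\xi_{\tilde f_j}$ and $\xi_H$ commute, are locally nilpotent on $\CC[M_0][H^{-1}]$, and kill both coefficients. So $\xi_{F_j}$ is locally nilpotent on $\CC[M_0][H^{-1}]$. It preserves the subring $\CC[M_0]$ because $F_j$ is regular.

Hence the $\xi_{F_j}$ integrate to an algebraic action of $\Ga^r$ on all of $M_0$. The action commutes with $G_0$ and preserves $\mu$, so it descends to $X_0$.

By Lemma~\ref{one}(c) and induction, the locus $F_1\cdots F_r\neq0$ in $X_0$ is $X_r\times T^*(\CC^\times)^r$, with torus coordinates $H,f_2,\dots,f_r$. Passing to the coordinates $F_1,\dots,F_r$ is an automorphism of the torus, and it lifts to a symplectic automorphism of the cotangent bundle.

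The flows of the $F_j$ are the translations along the cotangent fibres. Thus $F^{-1}(1,\dots,1)=X_r\times\CC^r$, and $X_r\times\{0\}$ is a slice.
\end{proof}

We will check the last condition of (E3) by computing brackets.

\begin{lemma}\label{crit}
Let $Z\subset M$ be smooth, with ideal generated by commuting functions $g_i$. Let $\rho:Z\to M'$ be a submersion whose fibres have dimension $\operatorname{codim}Z$. Suppose that $\CC[M']$ has generators $f_j$ such that the $f_j\circ\rho$ extend to functions $\bar f_j$ on $M$ with
\[\{\bar f_j,g_i\}=0,\qquad\{\bar f_j,\bar f_k\}=\{f_j,f_k\}\circ\rho\qquad\text{on }Z.\]
Then $\omega|_Z=\rho^*\omega'$.
\end{lemma}

\begin{proof}
The $\xi_{g_i}$ span $TZ^\perp$, are tangent to $Z$, and are killed by $d\rho$. By dimension, $TZ^\perp=\ker d\rho$. The $\xi_{\bar f_j}$ are tangent to $Z$ and project to the $\xi_{f_j}$, which span $TM'$. So the two families span $TZ$, and the two forms agree on them.
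\end{proof}

We return to bow diagrams. When $n\geq2$, an \defn{arc} is the set of segments between a $\times$-point and the next one. It may contain any number of $\circ$-points. We identify an arc with the dimension vector that is $1$ on its segments and $0$ elsewhere.

\begin{proposition}\label{lower}
If $\alpha$ is an arc and $v-\alpha\geq0$, then $\MM(v-\alpha)$ is an elementary reduction of $\MM(v)$.
\end{proposition}

\begin{proof}
Let $V_0,\dots,V_l$ be the spaces on the arc, joined by two-way parts $(C_j,D_j)$ with $C_j:V_{j-1}\to V_j$. Let $(A,B^\pm,a,b)$ be the triangle at the start of the arc and $(\hat A,\hat B^\pm,\hat a,\hat b)$ the triangle at its end. They are distinct, since $n\geq2$.

Write $V_j=\CC e_j\oplus V_j'$. We give $e_j$ the matrix index $0$, and $e_j^*$ is the corresponding coordinate function. Embed $G'=G_{v-\alpha}$ in $G=G_v$ by $g\mapsto\diag(1,g)$ along the arc.

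\medskip\noindent\emph{Step 1: (E1) and (E2).} Put
\[H=\hat b\,C_l\cdots C_1\,a .\]
Let $u\in\CC^\times$ act by $(\hat a,\hat b)\mapsto(u^{-1}\hat a,u\hat b)$. This is the action of the scalar $u^{-1}$ on both spaces of that one triangle, so its moment map is $w=\tr\hat B^--\tr\hat B^+$. This gives (E1).

Consider the vectors $p_j=C_j\cdots C_1a\in V_j$ and the covectors $q_j=\hat bC_l\cdots C_{j+1}\in V_j^*$. They define a $K$-equivariant map from $\{H\neq0\}$ to
\[\{(p_j,q_j)_{0\leq j\leq l}:\ q_0p_0=\dots=q_lp_l\neq0\}.\]
The group $K$ is transitive on the target, and the stabilizer of $(e_j,e_j^*)_j$ is $G'$. So (E2) holds for the fibre $Z$ over this point. This fibre is smooth, and is defined by
\begin{equation}\label{eq:Z}
a=e_0,\qquad C_j=\begin{pmatrix}1&0\\0&C_j'\end{pmatrix}\ \ (1\leq j\leq l),\qquad \hat b=e_l^*.
\end{equation}

\medskip\noindent\emph{Step 2: the map $\rho$.} In the first triangle, write
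\[A=\begin{pmatrix}b'\\A'\end{pmatrix},\qquad B^+=\begin{pmatrix}s_0&y_0\\a'&B'\end{pmatrix}.\]
When $a=e_0$, equation \eqref{eq:tri} becomes
\[B'A'-A'B^-+a'b'=0,\qquad b=b'B^--s_0b'-y_0A'.\]
A $B^-$-stable subspace killed by $A$ is then killed by $b$, and $\ker A=\ker A'\cap\ker b'$. A subspace containing $a$ has the form $\CC e_0\oplus T$ with $T\subset V_0'$. It is $B^+$-stable and contains $\im A$ exactly when $T$ is $B'$-stable and contains $a'$ and $\im A'$. Thus (S1) and (S2) hold for the old data if and only if they hold for $(A',B^-,B',a',b')$. The entries $s_0,y_0$ are free.

In the last triangle, write
\[\hat A=\begin{pmatrix}-\hat a'&\hat A'\end{pmatrix},\qquad \hat B^-=\begin{pmatrix}s_{l+1}&\hat b'\\z_{l+1}&\hat B'\end{pmatrix}.\]
When $\hat b=e_l^*$, equation \eqref{eq:tri} becomes
\[\hat B^+\hat A'-\hat A'\hat B'+\hat a'\hat b'=0,\qquad \hat a=\hat B^+\hat a'-s_{l+1}\hat a'+\hat A'z_{l+1}.\]
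The transposed argument shows that (S1) and (S2) are equivalent to the same conditions for $(\hat A',\hat B',\hat B^+,\hat a',\hat b')$. The entries $s_{l+1},z_{l+1}$ are free.

Finally, write $D_j=\begin{pmatrix}s_j&y_j\\z_j&D_j'\end{pmatrix}$ for $1\leq j\leq l$. Let $\rho:Z\to\MM(v-\alpha)$ be given by the two new triangles, the pairs $(C_j',D_j')$, and all remaining parts unchanged. It is $G'$-equivariant. We have shown that $Z$ is the product of $\MM(v-\alpha)$ and an affine space with coordinates
\[s_0,\dots,s_{l+1},\qquad y_0,\dots,y_l,\qquad z_1,\dots,z_{l+1}.\]

\medskip\noindent\emph{Step 3: moment maps.} Off the arc, $\mu=\mu'\circ\rho$. At $V_j$ we have, on $Z$,
\[\mu_j=\begin{pmatrix}s_j-s_{j+1}&y_j-y_{j+1}C'_{j+1}\\C_j'z_j-z_{j+1}&\mu_j'\circ\rho\end{pmatrix},\]
where $C_0'z_0$ stands for $a'$ and $y_{l+1}C_{l+1}'$ stands for $\hat b'$. Also $w=s_{l+1}+\tr\hat B'-\tr\hat B^+$.

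Let $\mathfrak m$ consist of the matrices along the arc supported in row $0$ and column $0$. From $\rho$, $\mu|_{\mathfrak m}$ and $w$ we solve uniquely and polynomially for $s_{l+1},\dots,s_0$, for $y_l,\dots,y_0$, and for $z_1,\dots,z_{l+1}$, in these orders. So the map in (E3) is an isomorphism.

\medskip\noindent\emph{Step 4: symplectic forms.} We apply Lemma~\ref{crit}. The equations \eqref{eq:Z} involve only entries of $a$, the $C_j$ and $\hat b$, and these commute. The coordinates of $\rho$ are matrix entries up to sign, so they extend to $\MM(v)$.

They commute with the equations \eqref{eq:Z} on $Z$. For $(C_j',D_j')$ this is clear. For the triangles, the only brackets to check are $\{B^+_{ks},a_i\}=\delta_{is}a_k$ and $\{\hat B^-_{sk},\hat b_j\}=\delta_{sj}\hat b_k$ with $k\neq0$. Both vanish on $Z$.

It remains to compare the brackets among the coordinates of $\rho$. The pairs $(C_j',D_j')$ are canonical. The matrices $-B^-$, $B'$, $-\hat B'$ and $\hat B^+$ are the moment maps of the smaller groups on the two old triangles. All brackets involving them are therefore correct by equivariance. For $i,j\neq0$, \eqref{eq:br} gives
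\[\{a_i',b_k'\}=\{B^+_{i0},A_{0k}\}=A'_{ik},\qquad
\{\hat a_k',\hat b_j'\}=\{\hat B^-_{0j},\hat A_{k0}\}=\hat A'_{kj}.\]
The same formulas show that $a'$ commutes with $A'$, and $\hat b'$ with $\hat A'$. The entries of $a'$ commute with each other, because the matrix units $E_{0i}$ with $i\neq0$ commute; likewise for $\hat b'$. The remaining brackets are between entries of $A$ or between entries of $\hat A$, and vanish. Hence $\omega|_Z=\rho^*\omega'$.
\end{proof}

Propositions~\ref{chain} and~\ref{lower} give the following.

\begin{theorem}\label{arcs}
Suppose that $\tilde v-v$ is a sum of $r$ arcs, with repetitions allowed. For all parameters, there is a Hamiltonian $\Ga^r$-action on $X(\tilde v)$ whose moment map $F$ satisfies
\[\{F_1\cdots F_r\neq0\}\cong X(v)\times T^*(\CC^\times)^r,\]
with $F$ the projection to the torus. In particular, $X(v)$ is a slice of the reduction at $(1,\dots,1)$.
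\end{theorem}

For diagrams without $\circ$-points we need one more elementary reduction.

\begin{lemma}\label{nocircle}
Let $m=0$ and let all dimensions equal $d$. Let $\MM^\circ$ be the space of the diagram obtained by inserting a $\circ$-point in one segment, with dimension $d$ on both sides. Then $\MM(v)$ is an elementary reduction of $\MM^\circ\times T^*\CC$.
\end{lemma}

\begin{proof}
The gauge group $G$ of the new diagram acts trivially on $T^*\CC$. It contains $G'=G_v$ as the subgroup whose two components next to the $\circ$-point agree. Let $s,p$ be coordinates on $T^*\CC$ with $\{p,s\}=1$, and put
\[H=s\det(CA_n\cdots A_1),\qquad w=sp.\]
Then $(C,H)$ is an equivariant map from $\{H\neq0\}$ to $GL_d\times\CC^\times=K/G'$. So (E2) holds for $Z=\{C=1,\ H=1\}$.

Define $\rho$ by replacing $B^\pm$ with $B^\pm-w$ in every triangle and keeping $A,a,b$. This preserves \eqref{eq:tri}, (S1), (S2) and the brackets. By \eqref{eq:br}, $\{B^\pm_{ks},\det A\}=\delta_{ks}\det A$. Hence the coordinates of $\rho$ commute with $H$ as well as with $C$.

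We have $\mu|_{\mathfrak g'}=\mu'\circ\rho$, and $\rho,D,w$ are coordinates on $Z$. Take for $\mathfrak m$ the Lie algebra of the segment before the $\circ$-point. Then $\mu|_{\mathfrak m}=B_n^+-D$, so the map in (E3) is an isomorphism. Lemma~\ref{crit} finishes the proof.
\end{proof}

\section{Bow Varieties inside Quiver Varieties}\label{sec:quiver}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{The case $m\geq1$, and (i).} We first arrange that the charges sum to zero. By Proposition~\ref{HW} we may gather all $\times$-points on one wavy line. If the total charge is positive, move them forward, one at a time, through the next $\circ$-point, then through the one after it, and so on. Each move lowers the total by one, and we stop when it is zero. If the total is negative, move backward instead. At every stage the $\times$-points lie on at most two adjacent wavy lines.

If $n\leq1$, the diagram is now cobalanced, and we take $Y=X$. Otherwise, let $c_1,\dots,c_n$ be the charges in cyclic order, and let $\alpha_i$ be the arc after the $i$-th $\times$-point. Put
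\begin{equation}\label{eq:t}
t_i=\max_k(c_1+\dots+c_k)-(c_1+\dots+c_i)\geq0,\qquad \tilde v=v+\sum_{i=1}^n t_i\alpha_i .
\end{equation}
The $i$-th charge of $\tilde v$ is $c_i+t_i-t_{i-1}$, where $t_0=t_n$. It vanishes for every $i$, since $\sum c_i=0$. By Proposition~\ref{cob}, $Y=X(\tilde v)$ is a quiver variety as in (i). Theorem~\ref{arcs} gives \eqref{eq:open} with $r=\sum t_i$.

\medskip\noindent\emph{The case $m=0$.} If $n\geq2$, every segment is an arc, so we can raise all dimensions to their maximum $d$. If $n=1$, there is only one segment. Now put the step of Lemma~\ref{nocircle} in front of this chain and apply Proposition~\ref{chain}. The resulting $Y$ is the product of a Jordan quiver variety with $\CC^2$. The second factor is also a Jordan quiver variety, so $Y$ is a variety of a disconnected quiver.

\medskip\noindent\emph{Proof of (ii).} Cut the circle at a segment of dimension zero. Inserting marked points in such a segment does not change $X$. The parameters of a wavy line containing such a segment have no effect, so we may choose them freely. We choose them standard if those of $X$ are standard.

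Insert $k\geq2$ points $\circ$ at the right end, and move all $\times$-points to the right of all $\circ$-points. Each charge drops by at least $k$, so for large $k$ all charges are negative. The dimensions after the last $\circ$-point are then
\[N=u_0>u_1>\dots>u_n=0 .\]
In particular, $n\leq N$ and $u_j\leq N-j$.

Insert $N-n$ further $\times$-points at the right end, and put $u_j=0$ for $j>n$. For $1\leq j<N$, the segment of dimension $u_j$ is an arc. Raise its dimension to $N-j$, and let $Y$ be the resulting bow variety. Theorem~\ref{arcs} gives \eqref{eq:open}.

All $N$ charges of $Y$ equal $-1$. Moving every $\times$-point backward through the last $\circ$-point makes the diagram cobalanced. By Proposition~\ref{cob}, $Y$ is the variety of a linear quiver with framing $N$ at its last vertex. For standard parameters, a nonempty variety of this kind is the cotangent bundle of a variety of partial flags in $\CC^N$ \cite[\S7]{Na94}.
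\end{proof}

\begin{remark}
Inserting a $\circ$-point at the end is the operation used in \cite[\S2]{Ji} to make weak inequalities strict. For standard parameters, the diagram with $u_0>\dots>u_n$ above is good in the sense of \cite{Ji}. Hence Ji's linear presentation also exists without a torus fixed point.
\end{remark}

\begin{example}
Let $m=1$ and $n=2$, with dimension $d$ on both sides of the $\circ$-point and $d+1$ on the third segment. The charges are $(1,-1)$, so \eqref{eq:t} gives $t=(0,1)$. Thus $Y$ is the ADHM space of rank $2$ and instanton number $d+1$, with equation $[C,D]=a_1b_1+a_2b_2$ when $\nu=0$. The Hamiltonian is $H=b_1Ca_2$, and $t\in\Ga$ acts by
\[D\mapsto D-t\,a_2b_1,\qquad a_1\mapsto a_1-t\,Ca_2,\qquad b_2\mapsto b_2+t\,b_1C .\]
The bow variety is the slice $\{b_1Ca_2=1,\ b_1a_1=0\}\subset Y$.
\end{example}

\section{An Obstruction for Flag Varieties}\label{sec:no}

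By a \defn{maximal compact subvariety} we mean a maximal connected complete closed subset, with its reduced structure.

\begin{lemma}\label{compact}
Let $S\subset Y$ be either a slice of a reduction by a unipotent group, or the locus where a regular function is nonzero. Then every maximal compact subvariety of $S$ is a maximal compact subvariety of $Y$.
\end{lemma}

\begin{proof}
Let $Q\subset Y$ be connected and complete, and suppose it meets $S$. It suffices to show that $Q\subset S$. Regular functions are constant on $Q$, which settles the second case. In the first case it gives $Q\subset F^{-1}(\chi)=U_\chi\times S$. The projection of $Q$ to the affine variety $U_\chi$ is also constant, so $Q\subset S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{no}]
The maximal compact subvarieties of $T^*(GL_N/P)$ are the connected components of the fibres of its moment map. By Lemma~\ref{spalt}, the irreducible ones are smooth. By Lemma~\ref{compact}, it is enough to find a maximal compact subvariety $Q$ of $X$ which is irreducible and singular.

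The dimension vector of a balanced diagram is constant on each arc. If $n\geq2$, Theorem~\ref{arcs} and Lemma~\ref{compact} let us assume that all dimensions equal $d=2$. If $n=1$, all dimensions already equal some $d\geq3$.

Let $f$ be the determinant of the product of all the maps $A$ and $C$ around the circle. It is an invariant function. On $\{f\neq0\}$, use the gauge group to make every $A$, and every $C$ but one, the identity. The moment map equations then eliminate the matrices $B^\pm$ and all but one $D$. What remains is the open subset $\{\det C\neq0\}$ of the ADHM space
\[\Big\{[C,D]=\sum_{i=1}^n a_ib_i\Big\}\sslash_\theta GL_d .\]
Its stability parameter is the sum of those of $X$, which is nonzero. After transposing if necessary, stability means that the $a_i$ generate $\CC^d$ under $C$ and $D$. This space is projective over its affine quotient, so a connected fibre is a maximal compact subvariety.

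If $n=1$, the space is the Hilbert scheme of $d$ points in the plane. Let $Q$ be the fibre over a cycle with one triple point and $d-3$ simple points, all with nonzero first coordinate. It is the punctual Hilbert scheme of length three, which is the projective cone over a twisted cubic \cite{Br}.

If $n\geq2$, let $Q$ be the fibre over the point $C=1$, $D=0$, $a_i=0$, $b_i=0$. On $Q$, all the invariants $b_i\,W(C,D)\,a_j$ vanish, where $W$ is any word. Stability then forces $b_i=0$. Therefore $(C-1,D)$ lies in the variety $\mathcal N$ of commuting pairs of nilpotent $2\times2$ matrices. The stable locus in $\mathcal N\times(\CC^2)^n$ is a principal $GL_2$-bundle over $Q$.

Now $\mathcal N=\{(sE,tE): s,t\in\CC,\ E^2=0\}$ is an irreducible cone of dimension $3$ which spans the $6$-dimensional space $\mathfrak{sl}_2\oplus\mathfrak{sl}_2$. So it is singular at $0$. The stable locus meets $\{0\}\times(\CC^2)^n$ because $n\geq2$. Hence $Q$ is irreducible and singular.
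\end{proof}

\begin{remark}
For balanced diagrams with $m,n\geq1$ and standard parameters, Theorems~\ref{main}(ii) and~\ref{no} decide whether a flag variety can be used, except when the smallest dimension is $1$, or $n=1$ and it is $2$. We do not classify these boundary cases. The Hilbert scheme of three points in the plane shows that a torus fixed point does not remove the obstruction.
\end{remark}

\section{Singularities and Cohomology of Bow Varieties}\label{sec:app}

Normality was proved in \cite{NT} for the bow varieties that are Coulomb branches. The next statement puts no condition on the dimension vector.

\begin{corollary}
Suppose that $\theta=0$ or that $\nu$ is real. Then every nonempty bow variety is irreducible and normal, and has symplectic singularities.
\end{corollary}

\begin{proof}
For such parameters, nonempty quiver varieties have these three properties \cite[Theorem~1.2]{BS}. The properties pass to the open subset \eqref{eq:open}, and then to its factor $X$.
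\end{proof}

For standard parameters, the spaces $V_\sigma$ define tautological bundles on the smooth variety $X$. Ji found a bow variety with odd cohomology, so their Chern classes need not generate $H^*(X)$. Let $W$ denote the weight filtration.

\begin{corollary}
Let $X$ be a nonempty bow variety with standard parameters. The subring of $H^*(X,\mathbb Q)$ generated by the Chern classes of the tautological bundles is exactly $\bigoplus_k W_kH^k(X,\mathbb Q)$.
\end{corollary}

\begin{proof}
Chern classes of algebraic bundles have lowest weight, which gives one inclusion. For the other, take $Y$ as in Theorem~\ref{main}. It is smooth, and its cohomology is generated by tautological classes \cite{MN}. Let $Y^\circ$ be the open subset \eqref{eq:open}.

Pull a class $\gamma\in W_kH^k(X)$ back to $Y^\circ$. The group $W_kH^k(Y^\circ)$ is the image of the cohomology of any smooth compactification \cite[Corollaire~3.2.17]{De}. We may choose one that contains $Y$, so the class extends to $Y$. Restricting to the slice, we see that $\gamma$ is a polynomial in the tautological classes of $Y$.

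By \eqref{eq:level}, each tautological bundle of $Y$ restricts to the sum of a trivial bundle and a tautological bundle of the reduced diagram. By the exact sequence in Proposition~\ref{HW}, Hanany--Witten transitions do not change the tautological subring. So $\gamma$ lies in that subring.
\end{proof}

\appendix
\section{Irreducible Spaltenstein varieties}

The dimension count below is due to Spaltenstein \cite{Sp}.

\begin{lemma}\label{spalt}
If a connected component of a fibre of the moment map $T^*(GL_N/P)\to\mathfrak{gl}_N$ is irreducible, then it is smooth in its reduced structure.
\end{lemma}

\begin{proof}
The fibre over a nilpotent $x$ consists of the flags $0=L_0\subset\dots\subset L_h=\CC^N$ with $xL_i\subset L_{i-1}$ and prescribed $d_i=\dim L_i/L_{i-1}$. Put $\lambda_j=\dim(\ker x\cap\im x^{j-1})$ for $j\geq1$. We claim that the fibre is a finite disjoint union of smooth locally closed subvarieties, each stable under the centralizer of $x$ and of pure dimension
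\[\tfrac12\Big(\sum_j\lambda_j^2-\sum_i d_i^2\Big).\]
An irreducible variety cannot contain two disjoint locally closed subsets of full dimension, so the claim implies the lemma.

We use induction on $h$. The centralizer acts on $\ker x$ through the full stabilizer of the flag $\ker x\cap\im x^{j-1}$. Its orbits on the possible subspaces $L_1\subset\ker x$ are therefore indexed by the numbers $K_j=\dim(L_1\cap\im x^{j-1})$. Put $k_j=K_j-K_{j+1}$, so that $\sum k_j=d_1$. The orbit has dimension
\[\sum_jk_j(\lambda_j-K_j)=\tfrac12\Big(\sum_j\lambda_j^2-\sum_j(\lambda_j-k_j)^2-d_1^2\Big).\]
On $\CC^N/L_1$, the rank of $x^{j-1}$ drops by $K_j$, so $\lambda_j$ is replaced by $\lambda_j-k_j$. The part of the fibre lying over the orbit is a homogeneous bundle, whose fibre is the corresponding variety of flags in $\CC^N/L_1$. The pieces of that variety given by induction sweep out the required pieces.
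\end{proof}

\end{document}
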